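# Spatial Extremal Statistics for the KPZ Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the highest peaks of the KPZ equation on an interval of length $R$ at a fixed time, for flat and for narrow wedge initial data. The maximum grows like $(\log R)^{2/3}$; for flat data this is due to Conus, Joseph and Khoshnevisan, with the exact constant found by Chen. We prove that its fluctuations are Gumbel, of order $(\log R)^{-1/3}$, and that the peaks converge to a Poisson point process. For the narrow wedge the centering is fully explicit. For flat data it is a quantile, which we locate up to $O(\log\log R)$. The starting point is the reduction of a Fredholm determinant to its trace, an idea that Cipolloni, Erdős, Schröder and Xu used for the rightmost Ginibre eigenvalue.

## 1. Introduction

The Kardar–Parisi–Zhang (KPZ) equation is the basic continuum model of a growing interface. Its solution is the logarithm of the solution of the stochastic heat equation
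$$\partial_r\mathcal Z=\tfrac12\partial_x^2\mathcal Z+\mathcal Z\,\xi,$$
where $\xi$ is space-time white noise. Let $\mathcal Z(r,y;r',x)$ be the Green function of this equation and let $p_r(x)=(2\pi r)^{-1/2}e^{-x^2/2r}$. We fix a time $t>0$ and consider the *flat* and the normalized *narrow wedge* solutions
$$Z^\flat(x):=\int\mathcal Z(0,y;t,x)\,dy,\qquad Z^\circ(x):=\frac{\mathcal Z(0,0;t,x)}{p_t(x)}.$$
Both are positive, continuous and stationary in $x$, with mean one and finite moments of all orders [1, 2, 4]. We write $Z$ for either of them and set $h:=\log Z$.

The peaks of $h$ are much higher than those of a Gaussian field. For flat data, Conus, Joseph and Khoshnevisan [10] showed that $\max_{[0,R]}h$ is of order $(\log R)^{2/3}$, and Chen [8] proved that
$$\max_{[0,R]}h=(1+o(1))\,\frac34\Big(\frac{2t}{3}\Big)^{1/3}(\log R)^{2/3}.\tag{1}$$
The multifractal structure of the peaks was described in [17], and localized initial data were studied in [16]. First order laws for the extrema of the Airy processes are in [3, 21], and upper tail estimates at a single point are in [11, 14]. To our knowledge, neither the size nor the law of the fluctuations in (1) has been determined, for either initial condition.

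In this paper we find both. They are described by the parameter
$$k=k_R:=\Big(\frac{12\log R}{t}\Big)^{1/3},$$
in terms of which the leading term in (1) equals $k^2t/8$.

**Theorem 1 (Gumbel distribution).** *Fix $t>0$. For flat and for narrow wedge data there are deterministic numbers $a_R$ such that, for every $u\in\mathbf R$,*
$$\lim_{R\to\infty}\mathbf P\Big(\max_{[0,R]}h\le a_R+\frac uk\Big)=\exp(-e^{-u}).$$
*For the narrow wedge one can take*
$$a_R=\frac{k^2t}{8}+\log\big(k\sqrt{2\pi t}\big)-1-\frac t{24}-\frac{\log(2\pi t^2k)}{2k}.\tag{2}$$
*For flat data $a_R=k^2t/8+O(\log\log R)$.*

In particular, $\max_{[0,R]}h-a_R\to0$ in probability. In the flat case $a_R$ may be replaced by the $e^{-1}$-quantile of the maximum, but we do not obtain a closed formula for it.

One reason to study this maximum is intermittency: the high moments of $Z$ are carried by rare peaks, and $\max_{[0,R]}h$ is the highest peak present in a sample of size $R$. It is also the largest free energy of a continuum directed polymer whose endpoint ranges over $[0,R]$, after subtracting the deterministic parabola in the narrow wedge case.

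The heuristic picture is as follows. A peak of height $k^2t/8$ is a typical configuration for the measure tilted by $Z^k$, and near its tip it looks like a Brownian motion with drift $-k|x|/2$. Raising the peak by $u/k$ reduces its probability by the factor $e^{-u}$. At this resolution the tip has width of order $k^{-2}$, so the maximum is effectively taken over about $Rk^2$ nearly independent trials. Our second result confirms this independence.

**Theorem 2 (Poisson point process).** *Split $[0,R]$ into $n=\lfloor\sqrt R\rfloor$ intervals of equal length. Let $x_i$ be the leftmost maximizer of $h$ in the $i$-th interval, and put $u_i:=k(h(x_i)-a_R)$. Let $f\ge0$ be bounded and continuous on $[0,1]\times\mathbf R$, and zero for $u\le u_0$, for some $u_0$. Then, for both initial conditions,*
$$\lim_{R\to\infty}\mathbf E\,e^{-\sum_if(x_i/R,\,u_i)}=\exp\Big(-\int_0^1\!\!\int_{\mathbf R}\big(1-e^{-f(x,u)}\big)e^{-u}\,du\,dx\Big).$$

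Our starting point is the idea of Cipolloni, Erdős, Schröder and Xu [9], who build on [23]. In the extremal regime, the Fredholm determinant of a determinantal process is governed by its trace, so the diagonal of the kernel fixes the Gumbel centering. The peaks of $h$ are not determinantal, but the Laplace transform of $Z^\circ(0)$ is a Fredholm determinant. We show that its trace term gives $\mathbf EZ^\circ(0)^k$ up to a factor $1+O(1/k)$ for all large *real* $k$. Das and Tsai [12] proved that the trace dominates in the different regime $t\to\infty$ with $k$ fixed.

Two further steps lead from one point to the maximum. First, an interpolation in the style of Slepian replaces the last $k^{-7/2}$ units of time by a Gaussian field, to which Pickands' method [19] applies. Second, $h$ is a convex function of the noise, so Ehrhard's inequality [13] converts moment asymptotics into tail asymptotics. This inequality was applied to lower tails of convex functions in [18]. The final decomposition into independent blocks follows the scheme of [10].

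## 2. Narrow wedge

We first write the equation in a form that covers both initial conditions. Only Lemma 4 and Proposition 5 below are specific to the narrow wedge.

Write $\|\cdot\|_k$ for the norm of $L^k(\mathbf P)$, and set
$$m(k):=\mathbf EZ(0)^k,\qquad N_k:=m(k)^{1/k}.$$
We add a superscript $\circ$ or $\flat$ when the initial condition matters. Implicit constants may depend on $t$.

For flat data put $s=t-r$. For the narrow wedge, $\mathcal Z(0,0;r,y)/p_r(y)$ solves a mild equation whose kernel is the transition density of a Brownian bridge [7]. In that equation we use the coordinates $s=t(t-r)/r$ and $x=ty/r$. In both cases we obtain $Z=Z_0$, where
$$Z_s(x)=1+\int_s^\infty\!\!\int p_{s'-s}(x-y)\,g(s')\,Z_{s'}(y)\,W(ds'\,dy).\tag{3}$$
Here $W$ is a white noise, the Itô integral runs in the direction of decreasing $s'$, and
$$g^\flat(s)=\mathbf 1(s<t),\qquad g^\circ(s)=(1+s/t)^{-1/2}.$$
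Iterating (3) gives the chaos expansion
$$Z(x)=1+\sum_{j\ge1}\int_{0<s_1<\dots<s_j}\int_{\mathbf R^j}\prod_{i=1}^jp_{s_i-s_{i-1}}(y_i-y_{i-1})\,g(s_i)\,W(ds_i\,dy_i),\tag{4}$$
with $s_0=0$ and $y_0=x$. Let $\mathcal F_s$ be generated by the noise on $[s,\infty)\times\mathbf R$. Then
$$U_s(x):=(p_s*Z_s)(x)=1+\int_s^\infty\!\!\int p_{s'}(x-y)g(s')Z_{s'}(y)\,W(ds'\,dy)=\mathbf E[Z(x)\mid\mathcal F_s]$$
is a martingale as $s$ decreases.

**Lemma 3 (Basic estimates).** *Let $k\ge4$.*

*(a) For every probability measure $\nu$, the norm $\|\int Z_s\,d\nu\|_k$ is nonincreasing in $s$. Moreover $N_k^\circ$ is nondecreasing in $t$.*

*(b) We have*
$$\|Z_s(x)-Z_s(x')\|_k\lesssim\sqrt{k|x-x'|}\,N_k,\qquad\|Z(x)-U_s(x)\|_k\lesssim\sqrt k\,s^{1/4}N_k.\tag{5}$$

*(c) Every continuous field $F$ obeying the first bound in (5) satisfies*
$$\Big\|\sup_{y\in[x,x+\eta]}|F(y)-F(x)|\Big\|_k\lesssim\sqrt{k\eta}\,N_k.\tag{6}$$

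*Proof.* Let $0\le\alpha(s)\le1$, and write $W=\alpha W_1+\sqrt{1-\alpha^2}\,W_2$ with independent white noises. By (4), $\mathbf E[Z\mid W_1]$ is the solution with coefficient $\alpha g$. By Jensen's inequality, decreasing $g$ therefore decreases the norms in (a). The field $Z_s$ has the law of the solution with coefficient $g(s+\cdot)$. Since $g$ is nonincreasing in $s$ and $g^\circ$ increases with $t$, (a) follows.

For (b) we use the Burkholder inequality with its constant $2\sqrt k$ [6], Minkowski's inequality, the bounds $g\le1$ and $\|Z_s(y)\|_k\le N_k$, and the identities
$$\int_0^\infty\!\!\int(p_s(x-y)-p_s(x'-y))^2\,dy\,ds=|x-x'|,\qquad\int p_s(y)^2\,dy=(4\pi s)^{-1/2}.$$
Finally, dyadic chaining bounds the left side of (6) by a multiple of $\sum_j2^{j/k}\sqrt{k\eta2^{-j}}\,N_k$. ∎

We now recall the determinantal structure. Let $(a_j)$ be the Airy point process, with kernel $K(a,b)=\int_0^\infty\operatorname{Ai}(a+y)\operatorname{Ai}(b+y)\,dy$, and put
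$$\omega(a):=\sqrt{2\pi t}\,e^{-t/24}\exp\big((t/2)^{1/3}a\big).$$
The formula of Amir, Corwin and Quastel [2], in the form given by Borodin and Gorin [5], states that for $\lambda>0$
$$\mathbf Ee^{-\lambda Z^\circ(0)}=\mathbf E\prod_j\frac1{1+\lambda\omega(a_j)}=\det\big(1-\sqrt{\phi}\,K\sqrt{\phi}\big),\qquad\phi:=\frac{\lambda\omega}{1+\lambda\omega}.$$
Equivalently (see also [15]), $Z^\circ(0)$ has the law of $\sum_jw_j$. Here $w_j:=\zeta_j\omega(a_j)$, and the $\zeta_j$ are independent standard exponential variables, independent of $(a_j)$.

Since $\int e^{\lambda a}K(a,a)\,da=e^{\lambda^3/12}/(2\sqrt\pi\lambda^{3/2})$, the contribution of the trace to the $k$-th moment is
$$\mu(k):=\mathbf E\sum_jw_j^k=\Gamma(k+1)\operatorname{Tr}(\omega^kK)=\frac{\Gamma(k+1)}{k^{3/2}}(2\pi t)^{(k-1)/2}e^{(k^3-k)t/24}.\tag{7}$$

**Lemma 4 (The trace dominates).** *As $k\to\infty$ through real values, $m^\circ(k)=\mu(k)(1+O(1/k))$. In particular*
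$$N_k^\circ\lesssim k\,e^{k^2t/24},\qquad\log m^\circ(k)=\frac{k^3t}{24}+O(k\log k).$$

*Proof.* Clearly $m^\circ(k)\ge\mu(k)$. Put $S_j:=\sum_{i\ne j}w_i$. Distinguishing whether or not $S_j\le w_j/k^2$, we get
$$m^\circ(k)=\mathbf E\sum_jw_j(w_j+S_j)^{k-1}\le e^{1/k}\mu(k)+(1+k^2)^{k-1}\,\mathbf E\sum_jw_jS_j^{k-1}.$$
Fischer's inequality for positive semidefinite matrices gives
$$\det\big(K(b_i,b_l)\big)_{i,l=0}^{d}\le K(b_0,b_0)\det\big(K(b_i,b_l)\big)_{i,l=1}^d.$$
For an integer $q$, we expand $S_j^q$ as a sum over distinct indices and apply this bound to each correlation function. This yields $\mathbf E\sum_jw_jS_j^q\le\mu(1)m^\circ(q)$, and $\mu(1)=1$.

Choose the integer $q\in[k-1,k)$. Two applications of Jensen's inequality give
$$\mathbf E\sum_jw_jS_j^{k-1}\le m^\circ(q)^{(k-1)/q}\le m^\circ(k)^{1-1/k}\le m^\circ(k)\,\mu(k)^{-1/k}.$$
By (7), $(1+k^2)^{k-1}\mu(k)^{-1/k}\le e^{-k^2t/48}$ for large $k$. The last term can thus be absorbed into the left side. ∎

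### 2.1. Scaling limit for $\max h$

From now on $k=k_R$, so that $R=e^{k^3t/12}$. We put
$$v_\kappa:=\frac{\kappa^2t}8,\qquad I(v):=\sup_{\kappa>0}\Big(\kappa v-\frac{\kappa^3t}{24}\Big)=\frac43\sqrt{\frac2t}\,v^{3/2}.$$
Thus $I'(v_\kappa)=\kappa$ and $I(v_k)=\log R$. The main estimate concerns a single block of polynomial length.

**Proposition 5.** *Consider the narrow wedge, with $a_R$ given by (2). Fix $A\ge1$ and let $\ell=k^A$. Then, for every fixed $u$,*
$$\mathbf P\Big(\max_{[0,\ell]}h>a_R+\frac uk\Big)=\frac\ell R\big(e^{-u}+o(1)\big).\tag{8}$$

To combine different blocks we use the following approximation.

**Lemma 6 (Finite range).** *Suppose that $N_k\le N_k^\circ$. Fix $B\ge1$, and put $\eta=k^{-2B}$ and $L=k^{2B+2}$. There is a positive stationary field $\widehat Z$, whose restrictions to sets at mutual distance greater than $2L$ are independent, such that*
$$\Big\|\sup_{y\in[x,x+\eta]}|Z(y)-\widehat Z(x)|\Big\|_k\lesssim k^{1/2-B}N_k^\circ.\tag{9}$$

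These two statements imply the theorems. Let $C_0\ge0$ be such that $a_R\ge v_k-C_0\log k$ for large $R$. Choose $B=C_0+5$ and $A=2B+3$, so that $\ell=kL$. By (9), Lemma 4 and Markov's inequality,
$$\mathbf P\Big(\sup_{[x,x+\eta]}|Z-\widehat Z(x)|>k^{-2}e^{a_R}\Big)\le\big(Ck^{-3/2}e^{-k^2t/12}\big)^k\le\frac{k^{-k}}R.\tag{10}$$

For an interval $J$, let $\widehat M_J$ be the maximum of $\log\widehat Z$ over the grid of mesh $\eta$ in $J$ that starts at its left endpoint. An error $k^{-2}e^{a_R}$ in $Z$ changes a level $a_R+u/k$ for $h$ by $O(k^{-2})$. Hence (8) and (10) give
$$\mathbf P\big(\widehat M_J>a_R+u/k\big)=\frac\ell R\big(e^{-u}+o(1)\big),\qquad|J|=\ell.\tag{11}$$
The grid of such a block contains at least $\ell/7L$ translates of the grid of an interval $J'$ of length $3L$, at mutual distance greater than $2L$. By their independence and (11),
$$\mathbf P\big(\widehat M_{J'}>a_R+u/k\big)\lesssim L/R$$
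for fixed $u$.

Tile each of the $n$ intervals of Theorem 2 alternately by gaps of length $3L$ and blocks of length $\ell$, starting with a gap. This leaves a remainder of length at most $2\ell$ in each interval. With probability $1-o(1)$ the following three statements hold.

- The event in (10) fails at all of the $O(R/\eta)$ grid points.
- No gap exceeds the level $a_R+(u_0-2)/k$. The expected number of gaps that do is $O(L/\ell)$.
- No remainder exceeds this level. By (8), the expected number that do is $O(n\ell/R)$.

Let $\widehat u_i$ be the maximum of $k(\widehat M_J-a_R)$ over the blocks $J$ in the $i$-th interval. On the event just described, $u_i=\widehat u_i+O(1/k)$ whenever one of the two exceeds $u_0-1$. The $\widehat u_i$ are independent and identically distributed, and (11) gives
$$\mathbf P(\widehat u_i>u)=\frac{e^{-u}+o(1)}n.$$
Also $x_i/R=i/n+O(1/n)$. The classical Poisson limit theorem for independent arrays now proves Theorem 2. Taking the maximum over $i$ proves Theorem 1.

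It remains to prove Lemma 6 and Proposition 5. The proposition follows from Lemma 4 and the next two lemmas, which hold for both initial conditions.

**Lemma 7 (Moments of the maximum).** *Fix $A\ge1$. As $k\to\infty$ through real values, uniformly in $1\le\ell\le k^A$,*
$$\mathbf E\max_{[0,\ell]}Z^k=(1+o(1))\,\frac{\ell k^2}2\,m(k).$$

**Lemma 8 (Regularity of the tail).** *Suppose that $\log m(\kappa)=\kappa^3t/24+O(\kappa\log\kappa)$ as $\kappa\to\infty$. Fix $A\ge1$, let $\ell=k^A$, and put $T(v):=\mathbf P(\max_{[0,\ell]}h>v)$. For large $k$, the following hold on the interval $|v-v_k|\le k^{3/2}$.*

*(i) $\log T(v)=-I(v)+O(k\log k)$, with a constant that does not depend on $A$.*

*(ii) $\log T$ is Lipschitz, with derivative $-(1+o(1))k$ almost everywhere.*

*(iii) $\log T(v)+Cv^2/k$ is convex for some constant $C$.*

In the proofs we write $M:=\max_{[0,\ell]}h$ and $\Lambda(\kappa):=\log\mathbf Ee^{\kappa M}$. For $\kappa>0$ the function
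$$f_\kappa(v):=\kappa\,e^{\kappa v-\Lambda(\kappa)}\,T(v)$$
is a probability density, and
$$\int e^{\theta v}f_\kappa(v)\,dv=\frac\kappa{\kappa+\theta}\,e^{\Lambda(\kappa+\theta)-\Lambda(\kappa)},\qquad\theta>-\kappa.\tag{12}$$

*Proof of Proposition 5.* By Lemmas 4 and 7, $\Lambda(\kappa)=\Lambda_0(\kappa)+o(1)$ uniformly for $|\kappa-k|\le1$, where $\Lambda_0(\kappa):=\log(\ell\kappa^2\mu(\kappa)/2)$. By (7),
$$v_*:=\Lambda_0'(k)=v_k+O(\log k),\qquad\Lambda_0''(\kappa)=(1+o(1))\frac{kt}4.$$
Using (12) with $\theta$ of order $k^{-1/2}$, we see that the densities $\widetilde f(z):=\sqrt k\,f_k(v_*+\sqrt k\,z)$ converge weakly to the centered Gaussian law of variance $t/4$.

By Lemma 8(iii), the functions $\widetilde f(z)e^{Cz^2}$ are log-convex, and hence convex, on every fixed interval. Convex functions that converge in the sense of distributions converge locally uniformly. Therefore $f_k(v)=(1+o(1))(\pi kt/2)^{-1/2}$ whenever $v=v_k+O(\log k)$. For such $v$,
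$$\frac R\ell\,T(v)=(1+o(1))\frac{Rk^2\mu(k)\,e^{-kv}}{2k\sqrt{\pi kt/2}}=(1+o(1))\,\Gamma(k)\,(2\pi t)^{k/2-1}\exp\Big(\frac{k^3t}8-\frac{kt}{24}-kv\Big).$$
By Stirling's formula, the right side equals $e^{-u}+o(1)$ at $v=a_R+u/k$. ∎

*Proof of Lemma 6.* Put $S=k^{4B}$. Let $\widehat Z(x)$ be the conditional expectation of $Z(x)$ given the noise in the box $Q_x:=[0,S]\times[x-L,x+L]$. Only (9) needs a proof.

By (4), the Malliavin derivative of $Z(x)$ is
$$D_{s,y}Z(x)=g(s)\,p_s(x-y)\,G\,Z_s(y).$$
In the original coordinates, $G$ is the Green function from the point corresponding to $(s,y)$ to $(t,x)$, divided by its mean. It is independent of $Z_s$, and it has the law of $Z^\circ(0)$ at a time at most $t$. Thus $\|G\|_k\le N_k^\circ$ by Lemma 3(a).

Pisier's inequality [20] states that $\|F-\mathbf EF\|_k\lesssim\sqrt k\,\big\|\|DF\|_{L^2}\big\|_k$. Applying it conditionally on the noise in $Q_x$, and then using Minkowski's inequality, we obtain
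$$\|Z(x)-\widehat Z(x)\|_k^2\lesssim k\,(N_k^\circ)^2\iint_{Q_x^c}g(s)^2p_s(x-y)^2\,\|Z_s(y)\|_k^2\,dy\,ds.$$
The region $s\le S$, $|y-x|>L$ contributes at most $CN_k^2\sqrt S\,e^{-L^2/S}\le e^{-k^4/2}$ to the integral.

For $s>S$ we have $g(s)^2\le t/s$. Then (3), the Burkholder inequality and Lemma 3(a) give
$$\|Z_s(y)-1\|_k\lesssim\sqrt k\,s^{-1/4}\|Z_s(y)\|_k,$$
and so $\|Z_s(y)\|_k\le2$. This region therefore contributes $O(S^{-1/2})=O(k^{-2B})$. Together with (6) this proves (9). ∎

*Proof of Lemma 7.* Put $\tau:=k^{-7/2}$. For $0\le s\le\tau$ define
$$X_s(x):=\int_0^s\!\!\int p_{s'}(x-y)g(s')\,W(ds'\,dy),\qquad\mathcal E_s:=e^{X_s-\sigma_s^2/2},\qquad Y_s:=U_s\,\mathcal E_s,$$
where $\sigma_s^2:=\mathbf EX_s(x)^2\lesssim\sqrt s$. The two factors of $Y_s$ are independent, and $Y_0=Z$. We omit the index $s$ when $s=\tau$. Since $k\sigma_s^2\to0$, and by (5),
$$1\le\|\mathcal E_s(x)\|_k\le\|\mathcal E_s(x)\|_{2k}\lesssim1,\qquad N_k/2\le\|U_s(x)\|_k\le N_k.\tag{13}$$

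*Step 1: Discretization.* We have $\|X(x)-X(x')\|_{2k}\lesssim\sqrt{k|x-x'|}$. Together with (5) and (13), this shows that $Y$ also obeys the first bound in (5).

Let $F$ be $Z$ or $Y$. Let $J$ be an interval of length at most $k^A$, and let $\mathcal X$ be a grid of mesh $k^{-4}$ in $J$. By (6),
$$\Big\|\max_JF-\max_{\mathcal X}F\Big\|_k\lesssim|\mathcal X|^{1/k}k^{-3/2}N_k\lesssim k^{-3/2}\Big\|\max_{\mathcal X}F\Big\|_k.$$
Hence the $k$-th moments of the two maxima agree up to a factor $1+O(k^{-1/2})$.

*Step 2: Comparison of $Z$ with $Y$.* We claim that for every set $\mathcal X$ of polynomial cardinality in $k$,
$$\mathbf E\max_{\mathcal X}Z^k=(1+o(1))\,\mathbf E\max_{\mathcal X}Y^k.\tag{14}$$
Let $q:=k^{17/16}$. For $y\in(0,\infty)^{\mathcal X}$ put $\Psi(y):=|y|_q^k$, where $|\cdot|_q$ is the $\ell^q$ norm. Since $|\mathcal X|^{k/q}\to1$, we have $\Psi(y)=(1+o(1))\max_xy_x^k$. Direct differentiation and Hölder's inequality give
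$$\sum_{x,x'}|\partial_x\partial_{x'}\Psi(y)|\le2kq\,|\mathcal X|^{2/q}\,|y|_q^{k-2}\lesssim kq\,|y|_q^{k-2}.\tag{15}$$

Set $\varphi(s):=\mathbf E\Psi(Y_s)$. This function does not change if $X_s$ is built from an independent copy of $W$. Now $\mathcal E_s$ is a martingale as $s$ increases, and $U_s$ is a martingale as $s$ decreases. Itô's formula, applied to each factor separately, gives for $0<s\le\tau$
$$\varphi'(s)=\frac{g(s)^2}2\sum_{x,x'}\mathbf E\big[\partial_x\partial_{x'}\Psi(Y_s)\,\mathcal E_s(x)\mathcal E_s(x')\,\Delta_s(x,x')\big],$$
where
$$\Delta_s(x,x'):=\int p_s(x-y)p_s(x'-y)\big(U_s(x)U_s(x')-Z_s(y)^2\big)\,dy.$$

By (5), $\|U_s(x)-Z_s(y)\|_k\lesssim\sqrt k\,(s^{1/4}+|x-y|^{1/2})N_k$. It follows that
$$\|\Delta_s(x,x')\|_{k/2}\lesssim\sqrt k\,s^{-1/4}N_k^2.$$
By (13), the same bound holds for $\mathcal E_s(x)\mathcal E_s(x')\Delta_s(x,x')$. Taking the maximum over $x,x'$ costs a factor $|\mathcal X|^{4/k}\lesssim1$ in $L^{k/2}$. Thus (15) and Hölder's inequality give
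$$|\varphi'(s)|\lesssim k^{3/2}q\,s^{-1/4}N_k^2\,\varphi(s)^{1-2/k}\lesssim k^{3/2}q\,s^{-1/4}\varphi(s).$$
In the last step we used $\varphi(s)^{1/k}\ge N_k/2$, which follows from (13). Consequently
$$|\log\varphi(\tau)-\log\varphi(0)|\lesssim k^{3/2}q\,\tau^{3/4}=k^{-1/16},$$
which proves (14). For a single point, (14) reads
$$m(k)=(1+o(1))\,\mathbf EU(0)^k\,\mathbf E\mathcal E(0)^k.\tag{16}$$

*Step 3: $U^k$ varies slowly.* Let $\chi(a,s):=\mathbf E(p_a*Z_s)(0)^k$. Below, primes on $U$ denote derivatives in $x$. Stationarity gives $\mathbf E(U^k)''=0$, so the heat equation yields
$$\partial_a\chi(\tau,\tau)=\frac k2\,\mathbf E[U^{k-1}U'']=-\frac{k(k-1)}2\,\mathbf E[U^{k-2}(U')^2].$$
By Lemma 3(a), $\chi(s,\tau)\ge\chi(s,s)=\mathbf EU_s^k$ for $s\ge\tau$, with equality at $s=\tau$. By Itô's formula it follows that
$$\partial_a\chi(\tau,\tau)\ge\frac d{ds}\mathbf EU_s^k\Big|_{s=\tau}=-\frac{k(k-1)}2g(\tau)^2\,\mathbf E\Big[U(0)^{k-2}\int p_\tau(y)^2Z_\tau(y)^2\,dy\Big].$$
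Comparing the two displays, and using Hölder's inequality and (13), we find
$$\mathbf E[U^{k-2}(U')^2]\lesssim\tau^{-1/2}\,\mathbf EU^k.$$
By Cauchy–Schwarz, $\mathbf E|(U^k)'|\lesssim k\tau^{-1/4}\,\mathbf EU^k=k^{15/8}\,\mathbf EU^k$. Hence, with $b:=k^{-31/16}$,
$$\mathbf E\Big[\max_{[0,b]}U^k-\min_{[0,b]}U^k\Big]\lesssim k^{-1/16}\,\mathbf EU(0)^k.\tag{17}$$

*Step 4: One short interval.* The variance of the increments of $X$ is
$$\mathcal V(d):=\mathbf E(X(d)-X(0))^2=2\int_0^\tau g(s)^2\big(p_{2s}(0)-p_{2s}(d)\big)\,ds.$$
It is increasing in $|d|$. Without the factor $g^2=1+O(\tau)$, the corresponding expression over $(0,\infty)$ equals $|d|$, and the part with $s>\tau$ is $O(d^2\tau^{-1/2})$. Therefore
$$\mathcal V(d)=|d|\big(1+O(k^{-3/16})\big),\qquad|d|\le b.\tag{18}$$

For a centered Gaussian vector $(G_x)$, the quantity $\mathbf E\max_x\exp(G_x-\frac12\mathbf EG_x^2)$ is nondecreasing in the variances of the increments. This is a form of Slepian's lemma, and we recall the proof. Replace the maximum by an $\ell^p$ norm, and interpolate linearly between two covariance matrices. The derivative is half the expected pairing of their difference with the matrix $y_xy_{x'}\partial_x\partial_{x'}|y|_p$, where $y$ is the vector of exponentials. This matrix has zero row sums and nonpositive off-diagonal entries. The claim follows, after letting $p\to\infty$.

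By (18), we can thus compare $kX$ on $[0,b]$, from both sides, with a standard Brownian motion $\beta$ on an interval of length $D=(1+o(1))k^2b\to\infty$. Let $\bar\Phi=1-\Phi$ be the standard normal tail. For $a>0$,
$$\mathbf P\Big(\max_{\theta\le D}\big(\beta_\theta-\tfrac\theta2\big)>a\Big)=\bar\Phi\Big(\frac{a+D/2}{\sqrt D}\Big)+e^{-a}\,\bar\Phi\Big(\frac{a-D/2}{\sqrt D}\Big).$$
Integration against $e^a\,da$ gives $\mathbf E\max_{\theta\le D}e^{\beta_\theta-\theta/2}=(1+o(1))D/2$. Hence
$$\mathbf E\max_{[0,b]}\mathcal E^k=(1+o(1))\frac{k^2b}2\,\mathbf E\mathcal E(0)^k.$$
Since $U$ and $\mathcal E$ are independent, (16) and (17) now give
$$\mathbf E\max_{[0,b]}Y^k=(1+o(1))\frac{k^2b}2\,m(k).\tag{19}$$

*Step 5: Summation.* By Steps 1 and 2 it suffices to prove the lemma for $Y$. The upper bound follows from (19) by covering $[0,\ell]$ with $\lceil\ell/b\rceil$ intervals of length $b$.

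For the lower bound, place $(1+o(1))\ell/b$ such intervals in $[0,\ell]$, at mutual distance at least $b':=k^{-63/32}$. Let $H_i$ be the maximum of $Y^k$ over the grid of Step 1 in the $i$-th interval. We have
$$\max_iH_i\ge\sum_iH_i-\sum_{i<j}\sqrt{H_iH_j}.$$
By (19) and Step 1, the first sum has expectation $(1+o(1))\ell k^2m(k)/2$. For $|x-x'|\ge b'$, Cauchy–Schwarz for $U$ and a Gaussian integration for $\mathcal E$ give
$$\mathbf E\big(Y(x)Y(x')\big)^{k/2}\le\mathbf EU(0)^k\,\mathbf E\mathcal E(0)^k\,e^{-k^2\mathcal V(b')/8}\lesssim m(k)\exp\big(-k^{1/32}/16\big).$$
There are only polynomially many pairs of grid points, so the second sum is negligible. ∎

*Proof of Lemma 8.* We first show that $\gamma(v):=\Phi^{-1}(1-T(v))$ is concave. Let $(e_j)$ be an orthonormal basis of $L^2((0,\infty)\times\mathbf R)$ consisting of smooth, compactly supported functions. Comparing chaos expansions with (4), as in [22], we have
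$$\mathbf E\big[Z(x)\mid W(e_1),\dots,W(e_d)\big]=\mathbf E_\beta\exp\sum_{j\le d}\Big(\alpha_jW(e_j)-\frac{\alpha_j^2}2\Big),\qquad\alpha_j:=\int_0^\infty g(s)\,e_j(s,x+\beta_s)\,ds.$$
Here $\mathbf E_\beta$ averages over an independent Brownian motion $\beta$. By Hölder's inequality, the logarithm of the right side is convex in $(W(e_j))_{j\le d}$. So is its maximum over finitely many $x$.

Ehrhard's inequality [13] states that for convex sets $C_1,C_2\subset\mathbf R^d$, the standard Gaussian measure $P$ and $0<\theta<1$,
$$\Phi^{-1}\big(P(\theta C_1+(1-\theta)C_2)\big)\ge\theta\,\Phi^{-1}(P(C_1))+(1-\theta)\,\Phi^{-1}(P(C_2)).$$
Applied to sublevel sets, it gives the required concavity for these finite-dimensional maxima. Concavity is preserved under convergence in law. We let $d\to\infty$, using martingale convergence, and then refine the finite set.

Next we obtain rough asymptotics. Put $\delta:=k\log k$ and $\mathcal D(v):=\log T(v)+I(v)$. By Lemma 7,
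$$\Lambda(\kappa)=\frac{\kappa^3t}{24}+O(\delta),\qquad\kappa\in[k/4,4k].$$
The parameter $A$ enters only through $\log\ell=o(\delta)$, so it does not affect the constants for large $k$. Markov's inequality gives
$$\mathcal D(v)\le C\delta,\qquad v\in[v_{k/3},v_{3k}].\tag{20}$$

Let $\kappa\in[k/2,2k]$. By (12) with $\theta=\pm\sqrt{\log k}$, we have $\int e^{\theta(v-v_\kappa)}f_\kappa(v)\,dv\le e^{C\delta}$. So $f_\kappa$ gives mass at least $1/2$ to the interval $|v-v_\kappa|\le\rho$, where $\rho:=C'k\sqrt{\log k}$ and $C'$ is large. At some point of this interval $f_\kappa\ge1/(4\rho)$. Since $I(v)\ge\kappa v-\kappa^3t/24$, we conclude that
$$\text{there is }v'\text{ with }|v'-v_\kappa|\le\rho\text{ and }\mathcal D(v')\ge-C\delta.\tag{21}$$
The function $T$ is monotone, so (20) and (21) imply $\mathcal D=O(k\rho)=o(k^3)$ on $[v_{2k/3},v_{3k/2}]$. On this interval, therefore, $\gamma=(1+o(1))\sqrt{2I}$.

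Since $\gamma$ is concave, this relation can be differentiated. Uniformly on $[v_{3k/4},v_{4k/3}]$, the one-sided derivatives satisfy
$$\gamma'=(1+o(1))\frac{I'}{\sqrt{2I}}\lesssim k^{-1/2}.$$
Now $\log T=\psi\circ\gamma$, where $\psi:=\log\bar\Phi$. Since $\psi'(z)\sim-z$ as $z\to\infty$, we get $(\log T)'=-(1+o(1))I'$, which proves (ii). Since $\psi'\le0$ and $\psi''\ge-1$, we have, in the sense of distributions,
$$(\log T)''=\psi''(\gamma)(\gamma')^2+\psi'(\gamma)\gamma''\ge-C/k.$$
This proves (iii) on the same interval.

Finally, given $v$ with $|v-v_k|\le k^{3/2}$, take $v'$ from (21) with $v_\kappa=v$. By (iii) and the convexity of $I$,
$$\mathcal D(v')\le\tfrac12\mathcal D(v)+\tfrac12\mathcal D(2v'-v)+C\rho^2/k.$$
Since $\rho^2/k\lesssim\delta$, (20) and (21) give $\mathcal D(v)\ge-C\delta$. This proves (i). ∎

## 3. Flat initial data

For flat data we use no determinantal formula directly. Instead we transfer Lemma 4 from the narrow wedge, with a loss that Lemma 8 can absorb. The counterpart of Proposition 5 is the following.

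**Proposition 9.** *For flat data, $N_k^\circ/k\lesssim N_k^\flat\le N_k^\circ$. Moreover, there is a constant $C_0$ with the following property. For every fixed $A\ge1$ and $\ell=k^A$, there are numbers $a_R$ such that $|a_R-v_k|\le C_0\log k$ for large $R$, and such that (8) holds for every fixed $u$.*

*Proof.* By the time reversal symmetry of the Green function [1],
$$Z^\flat(0)\stackrel d=\int p_t(y)\,Z^\circ(y)\,dy.$$
Minkowski's inequality gives $N_k^\flat\le N_k^\circ$. For the lower bound, restrict the integral to $[0,c/k]$. For a small constant $c$, (5) gives
$$N_k^\flat\ge p_t(1)\Big\|\int_0^{c/k}Z^\circ(y)\,dy\Big\|_k\ge p_t(1)\,\frac ck\,\big(1-C\sqrt c\big)N_k^\circ\gtrsim\frac{N_k^\circ}k.$$
These bounds hold for every large real $k$. With Lemma 4 they give $\log m^\flat(\kappa)=\kappa^3t/24+O(\kappa\log\kappa)$, so Lemma 8 applies.

Recall that $I(v_k)=\log R$ and $I'(v_k)=k$. By parts (i) and (ii) of Lemma 8, the equation
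$$T(a_R)=\ell/R$$
has a solution with $|a_R-v_k|\le C_0\log k$, where $C_0$ does not depend on $A$. Integrating (ii) from $a_R$ to $a_R+u/k$ gives $T(a_R+u/k)/T(a_R)\to e^{-u}$, which is (8). ∎

The argument following Lemma 6 used only (8), the bound $N_k\le N_k^\circ$, and the inequality $a_R\ge v_k-C_0\log k$ with $C_0$ independent of $A$. Proposition 9 supplies all three. Since $\log k=O(\log\log R)$, this proves Theorems 1 and 2 for flat data as well.
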